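\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\Gh}{\hat{\mathsf{G}}}
\newcommand{\Hh}{\hat{\mathsf{H}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ad}{\operatorname{Ad}}
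\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Real and nonabelian character theories]{Real and nonabelian Hopkins--Kuhn--Ravenel character theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every contravariant functor from finite $p$-groups and conjugacy classes of surjections to finite dimensional commutative $\Q_p$-algebras is the rationalized Borel cohomology, modulo transfers, of a connective $\E_k$-ring spectrum, for any finite $k$. Consequently, each finitely generated group $\Gamma$, with pro-$p$ completion $\Gamma_p$, has a cohomology theory whose value on $B\G$ is rationally the ring of class functions on $\Hom(\Gamma_p,\G)$. The characters of Hopkins, Kuhn and Ravenel are the case $\Gamma_p=\Z_p^n$. We show that, up to a finite normal subgroup, this is the only case possible for an $\E_\infty$-ring. An equivariant form of the construction gives cohomology theories whose characters are Young's Real $n$-class functions, including the Klein bottle sector, and whose transfers are Real and hyperbolic induction. This proves the untwisted character theoretic part of his conjecture. We also show that, contrary to the conjecture, no such theory is real oriented when $n\geq 2$.
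\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a finite group and let $p$ be a prime. Hopkins, Kuhn and Ravenel \cite{HKR} proved that, after rationalization and a faithfully flat extension of scalars, the Morava $E$-cohomology $E_n^0(B\G)$ becomes the ring of conjugation invariant functions on $\Hom(\Z_p^n,\G)$. Transfers become an explicit induction formula. Ganter and Kapranov \cite{GK} found the same kind of functions, and the same formula, in the character theory of $2$-representations, where $\Z^2$ is the fundamental group of a torus. From that point of view there is no reason to stop at tori. Young \cite{Y} showed that the characters of Real $2$-representations have a torus sector and a Klein bottle sector, and conjectured that these functions and their higher analogues are also the characters of a cohomology theory. Tamanoi \cite{Ta} attached an orbifold Euler characteristic to every finitely generated group, for example to the fundamental group of a surface of any genus. This raises a general question: which class functions are the characters of a cohomology theory?

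The known examples suggest a restrictive answer. Complex oriented theories, and theories of bounded chromatic height, see only the abelian subgroups of $\G$ \cite{HKR}, \cite{MNN}. Accordingly, the extensions of Hopkins--Kuhn--Ravenel theory in \cite{St}, \cite{LPS}, \cite{Ra} are all based on commuting tuples. At the other extreme, the sphere spectrum sees every $p$-subgroup \cite{Ca}. The goal of this paper is to show that everything in between occurs.

To state the result, write $\overline{R}(\G)$ for the quotient of $R^0(B\G)\otimes\Q$ by the transfers from proper subgroups, where $R$ is a $p$-complete ring spectrum. These rings form a contravariant functor on the category $\Out$ of finite $p$-groups and conjugacy classes of surjections, and this functor determines $R^0(B\G)\otimes\Q$ for all finite $\G$. Our main result, Theorem \ref{thm:main}, states that \emph{every} functor from $\Out^{\op}$ to finite dimensional commutative $\Q_p$-algebras is of the form $\overline{R}$. For any $k<\infty$, the spectrum $R$ can be taken to be a connective $\E_k$-ring of finite type. The same holds for spectra with an involution.

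There are three applications. First, for each finitely generated group $\Gamma$, with pro-$p$ completion $\Gamma_p$, we obtain a ring spectrum $R_\Gamma$ and natural ring isomorphisms
\[
R_\Gamma^0(B\G)\otimes\Q\;\simeq\;\{\text{conjugation invariant functions }\Hom(\Gamma_p,\G)\to\Q_p\}
\]
under which transfers are given by the Hopkins--Kuhn--Ravenel formula; see Corollary \ref{cor:Gamma}. Taking $\Gamma$ to be a surface group gives a higher genus analogue of the character theory of elliptic cohomology.

Second, we identify what singles out commuting tuples. By Theorem \ref{thm:Einfty}, if an $\E_\infty$-ring has a character theory based on $\Gamma$, then $\Gamma_p$ is an extension of $\Z_p^n$ by a finite group. In particular, our main theorem is false for $k=\infty$.

Third, we decide the untwisted part of Young's conjecture. For $p=2$ and each $n$, Theorem \ref{thm:Real} provides a ring spectrum with involution whose characters are exactly the Real $n$-class functions and whose transfers are Real and hyperbolic induction. Young expected such a theory to be real oriented and closely related to $E_n$. For $n\geq 2$ we prove that it is never real oriented and never of bounded chromatic height; see Theorem \ref{thm:nogo}. We do not treat the part of the conjecture which concerns twists by cocycles. Our spectra depend on choices, and we do not give a geometric model for them.

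We now describe the method and its sources. Rational global spectra are classified by functors on $\Out$ \cite[\S 4.5]{Sch18}, \cite{BBPSW}, and there is a multiplicative version of this classification \cite{BDL}. Realizing a functor by a \emph{genuine} equivariant theory is therefore not the issue. (Genuine theories related to Young's conjecture were constructed by Huan and Young \cite{HY} from the $KR$-theory of loop groupoids.) The difficulty is to realize it by the cohomology of classifying spaces, for which rationalizing the coefficients destroys all equivariant information. We build an integral global $\E_k$-ring with the required rationalization, using global Thom spectra as cells. Each cell satisfies the Segal conjecture, by Carlsson \cite{Ca} and Lewis--May--McClure \cite{LMM}. This property is usually lost in an infinite cell complex; see \cite{BS}, \cite{Su} for recent work on when it survives. The key point is that rational information is unaffected if attaching maps are multiplied by a power of $p$. Using Burklund's multiplications on Moore spectra \cite{Bu}, we arrange in this way that the whole complex splits modulo $p$ into finite pieces. The Segal conjecture then holds for it, so the genuine theory is a Borel theory.

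The paper is organized as follows. Section \ref{sec:back} recalls what we need from equivariant homotopy theory. Section \ref{sec:cells} contains lemmas on cellular $\E_k$-algebras. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:char} we deduce the character theories and prove the restriction on $\E_\infty$-rings. Section \ref{sec:Real} treats the Real case.

\section{Background material}\label{sec:back}

Throughout, $p$ is a prime, $k\geq2$ is an integer and $\Sph_p$ is the $p$-complete sphere spectrum. An $\Sph_p$-module is of \emph{finite type} if it is connective and each of its homotopy groups is finitely generated over $\Z_p$. Such a module is $p$-complete. We write $C_m$ for a cyclic group of order $m$ and identify $C_2$ with $\{\pm1\}$.

\subsection{Graded groups}

Fix a group $\Qs$ which is either trivial or, when $p=2$, equal to $C_2$. The second case is needed only in Section \ref{sec:Real}.

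A \emph{graded group} is a finite group $\G$ with a homomorphism $\pi:\G\to\Qs$, not necessarily surjective. A \emph{morphism} $(\alpha,\epsilon):\G\to\Hs$ consists of a homomorphism $\alpha$ over $\Qs$ and an element $\epsilon\in\Qs$. It determines a map $B\G\to B\Hs$ over $B\Qs$. Morphisms are composed componentwise. Each $\sigma\in\G$ defines an inner automorphism $\Ad_\sigma=(\sigma(-)\sigma^{-1},\pi(\sigma))$. Let $\Out_\Qs$ be the category whose objects are graded $p$-groups and whose morphisms are the $(\alpha,\epsilon)$ with $\alpha$ surjective, taken up to inner automorphisms of the target.

Let $R$ be a spectrum with $\Qs$-action. A graded group $\G$ acts on $R$ through $\pi$, and for a $\G$-space $Z$ we put
\[
R^j(Z_{h\G})=\pi_{-j}F(Z_+,R)^{h\G}.
\]
In particular $R^j(B\G)=\pi_{-j}R^{h\G}$. These groups are contravariant for morphisms, and inner automorphisms act trivially. Set
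\[
\overline{R}(\G)=\Big(R^0(B\G)\Big/\sum_{\K\lneq\G}\tr_\K^\G R^0(B\K)\Big)\otimes\Q.
\]
Pullback along a surjection preserves transfers from proper subgroups, so $\overline{R}$ is a functor on $\Out_\Qs^{\op}$.

\subsection{Geometric fixed points}

Let $X$ be a genuine $\G$-spectrum. We write $X^\K$ and $\Phi^\K X$ for its categorical and geometric fixed points. The functor $\Phi^\K$ is symmetric monoidal and preserves colimits. We use two standard facts.

\begin{enumerate}[label=(E\arabic*)]
\item The spectrum $X^\G$ has a finite filtration with quotients $(\Phi^\K X)_{hW_\G\K}$, one for each conjugacy class of subgroups. If all $\Phi^\K X$ are connective, then $\pi_0\Phi^\G X$ is the quotient of $\pi_0^\G X$ by the transfers from proper subgroups.

\item (\cite[Appendix A]{GM}) For any $X$ and $j$, the group $\pi_j\Phi^\G X\otimes\Q$ is the quotient of $\pi_j^\G X\otimes\Q$ by the transfers from proper subgroups. For a finite based $\G$-CW complex $Z$, passage to geometric fixed points is an isomorphism
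\[
[\Sigma^\infty Z,X]^\G_*\otimes\Q\xrightarrow{\ \sim\ }\Big(\prod_{\K\leq\G}[\Sigma^\infty Z^\K,\Phi^\K X]_*\otimes\Q\Big)^\G.
\]
\end{enumerate}

\subsection{Global Thom spectra}

We use the $\infty$-category of $\Qs$-global spectra, obtained from orthogonal spectra with $\Qs$-action by inverting the $\Qs$-global equivalences. See \cite[Chapter 4]{Sch18} for trivial $\Qs$, and \cite[Appendix A]{Sch22} and \cite[\S 7]{Sch26} for $\Qs=C_2$. The following properties suffice.

\begin{enumerate}[label=(G\arabic*)]
\item This $\infty$-category is stable and presentably symmetric monoidal. For each graded group $\G$ there is a colimit preserving symmetric monoidal functor $X\mapsto X_\G$ to genuine $\G$-spectra, compatible with restriction to subgroups. The underlying spectrum of $X_\G$ is a spectrum $uX$ with $\Qs$-action, independent of $\G$, on which $\G$ acts through $\pi$. The groups $\pi_*^\G X$ are contravariant for morphisms, and inner automorphisms act trivially. The comparison maps $\pi_j^\G X\to(uX)^{-j}(B\G)$ commute with morphisms, transfers and products.

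\item (\cite[Constructions A.4, A.14 and Theorem A.17]{Sch22}) Let $V$ be a real representation of a graded group $\Hs$. The functor $X\mapsto[S^V,X_\Hs]^\Hs$ is represented by a compact object $T(\Hs,V)$, the suspension spectrum of a global Thom space. Its underlying $\G$-spectrum is
\[
T(\Hs,V)_\G=\Sigma^\infty\big((\Qs\times E_\G\Hs)_+\wedge_\Hs S^V\big).
\]
Here $E_\G\Hs$ is the universal $(\G\times\Hs)$-space for the family of subgroups which meet $\Hs$ trivially, and $\G\times\Hs$ acts on $\Qs$ by translation through the two gradings.
\end{enumerate}

Let $\CC$ be the $\infty$-category of $\Sph_p$-modules in $\Qs$-global spectra. For a graded $p$-group $\Hs$ and $m\geq1$, put
\[
T_{\Hs,m}=\Sph_p\otimes T(\Hs,m\bar\rho_\Hs)\in\CC,
\]
where $\bar\rho_\Hs$ is the reduced real regular representation. Since $\bar\rho_\Hs^{\,\Hs}=0$, the geometric fixed points of the universal class $S^{m\bar\rho_\Hs}\to(T_{\Hs,m})_\Hs$ give an element $\iota\in\pi_0\Phi^\Hs T_{\Hs,m}$. By (E1), if $X\in\CC$ has connective geometric fixed points, then $\G\mapsto\pi_0\Phi^\G X$ is a functor on $\Out_\Qs^{\op}$.

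\begin{Lem}\label{lem:thom}
Let $T=T_{\Hs,m}$ and let $\G$ be a graded $p$-group.
\begin{enumerate}[label=(\roman*)]
\item $\Phi^\G T$ is of finite type. It is $m$-connective if $\Out_\Qs(\G,\Hs)$ is empty.
\item $\pi_0\Phi^\G T$ is the free $\Z_p$-module on the classes $\beta^*\iota$, $\beta\in\Out_\Qs(\G,\Hs)$.
\item For $X\in\CC$ and $a\in\pi_j\Phi^\Hs X$, there are $N\geq0$ and $f:\Sigma^jT\to X$ with $f_*\iota=p^Na$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $V=m\bar\rho_\Hs$. If $\Hs$ acts freely on a $(\G\times\Hs)$-space $Z$, then $(Z/\Hs)^\G$ is the disjoint union, over conjugacy classes of homomorphisms $\alpha:\G\to\Hs$, of the fixed points of the graph of $\alpha$ modulo the centralizer of $\alpha$. Hence the $\G$-fixed points of the space in (G2) are a finite wedge indexed by the $\Hs$-orbits of morphisms $(\alpha,\epsilon):\G\to\Hs$. The corresponding summand is the Thom space of $V^{\alpha(\G)}$ over the classifying space of the stabilizer of $(\alpha,\epsilon)$. The dimension of $V^{\alpha(\G)}$ is $m([\Hs:\alpha(\G)]-1)$. This is at least $m$ unless $\alpha$ is surjective, in which case it is zero and $\pi_0$ of the summand is generated by $(\alpha,\epsilon)^*\iota$. This proves (i) and (ii).

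For (iii), apply (E2) to $Z=S^j\wedge S^V$ and project to the factor $\K=\Hs$. This shows that $f\mapsto f_*\iota$ is rationally surjective, and both groups are $p$-local.
\end{proof}

\subsection{The Segal conjecture}

Call $X\in\CC$ \emph{complete} if $X^\G/p\to(uX)^{h\G}/p$ is an equivalence for every graded $p$-group $\G$. Complete objects form a thick subcategory. The next lemma is the argument of Lewis, May and McClure \cite{LMM}.

\begin{Lem}\label{lem:segal}
Every finite tensor product of objects $T_{\Hs,m}$ is complete.
\end{Lem}

\begin{proof}
Since we work modulo $p$, the factor $\Sph_p$ can be ignored. Let $\Hs$ be the product of the groups which occur. By (G2), the underlying $\G$-spectrum of the tensor product is $\Sigma^\infty(E_\G\Hs_+\wedge_\Hs Z)$ for a finite based $(\G\times\Hs)$-CW complex $Z$. By the tom Dieck splitting \cite[Theorem V.11.1]{LMS}, this is a summand of the $\G$-spectrum $(\Sigma^\infty Z)^\Hs$.

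Carlsson's theorem \cite{Ca} implies that the fixed points and homotopy fixed points of a finite $\mathsf{P}$-spectrum agree modulo $p$, for every finite $p$-group $\mathsf{P}$. Applying this to $\G\times\Hs$ and to $\Hs$ gives, modulo $p$,
\[
((\Sigma^\infty Z)^\Hs)^\G\simeq((\Sigma^\infty Z)^{h\Hs})^{h\G}\simeq((\Sigma^\infty Z)^\Hs)^{h\G}.
\]
The comparison map is therefore also an equivalence modulo $p$ for the summand.
\end{proof}

\section{Cellular \texorpdfstring{$\E_k$}{Ek}-algebras}\label{sec:cells}

Let $\mathcal{D}$ be a stable presentably symmetric monoidal $\infty$-category with unit $\mathbf{1}$. In this section algebra means $\E_k$-algebra, and $\amalg$ denotes the coproduct of algebras. The free algebra on $Y\in\mathcal{D}$ is
\begin{equation}\label{eq:free}
\PP(Y)=\bigoplus_{s\geq0}\big(\mathrm{Conf}_s(\mathbb{R}^k)_+\otimes Y^{\otimes s}\big)_{h\Sigma_s}.
\end{equation}
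Since $\mathrm{Conf}_s(\mathbb{R}^k)/\Sigma_s$ has the homotopy type of a finite complex, the summand of word length $s$ lies in the thick subcategory generated by $Y^{\otimes s}$.

For an algebra $A$ and a map $f:Y\to A$, the \emph{cell attachment} $A\git f$ is the pushout of $A\leftarrow\PP(Y)\to\PP(0)=\mathbf{1}$. Thus $A\git0=A\amalg\PP(\Sigma Y)$. Colimit preserving symmetric monoidal functors preserve free algebras and cell attachments.

\subsection{Filtrations}

A filtration of an algebra $A$ is an algebra $F_0A\to F_1A\to\cdots$ in filtered objects, for Day convolution, with colimit $A$. The following lemma is standard; compare \cite[\S 6]{GKRW}.

\begin{Lem}\label{lem:filt}
\begin{enumerate}[label=(\roman*)]
\item $A\git f$ has a filtration with $F_0=A$ and associated graded $A\amalg\PP(\Sigma Y)$, where $\Sigma Y$ has degree one.
\item If $A$ is obtained from $\mathbf{1}$ by successive cell attachments along maps out of compact objects $Y_1,\dots,Y_l$, then $A$ has a filtration with associated graded $\PP(\bigoplus_i\Sigma Y_i)$, where each $\Sigma Y_i$ lies in a single degree.
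\end{enumerate}
\end{Lem}

\begin{proof}
The colimit and associated graded functors are symmetric monoidal and preserve colimits. Suppose that $A$ is filtered and that $f$ factors through $F_sA$. Regard $Y$ as the filtered object which is zero in degrees at most $s$ and is constant thereafter. Then $f$ is a filtered map whose associated graded is null. Attaching a cell along it gives a filtration of $A\git f$ with associated graded $\gr A\amalg\PP(\Sigma Y)$. For (i), give $A$ the constant filtration. For (ii), use induction on $l$; the factorization exists by compactness.
\end{proof}

\subsection{Connectivity and finiteness}

In this subsection $\mathcal{D}$ is the $\infty$-category of $\Sph_p$-modules.

\begin{Lem}\label{lem:conn}
Let $A$ be a connective algebra, let $Y$ be $j$-connective with $j\geq0$, and let $f:Y\to A$.
\begin{enumerate}[label=(\roman*)]
\item $A\to A\amalg\PP(Y)$ is an isomorphism on $\pi_{<j}$.
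\item $A\to A\git f$ is an isomorphism on $\pi_{<j}$, is surjective on $\pi_j$ and kills $f_*\pi_jY$.
\item $\pi_0(A\amalg\PP(Y))=\pi_0A\otimes_{\Z_p}\mathrm{Sym}(\pi_0Y)$ and $\pi_0(A\git f)=\pi_0A/(f_*\pi_0Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Postnikov truncation of connective modules is a symmetric monoidal localization. The functor $\tau_{<j}$ sends $Y$ to zero, which gives (i). Since $k\geq2$, algebras in discrete modules are commutative $\Z_p$-algebras, so applying $\tau_{\leq0}$ gives (iii). By (i), applied to $\Sigma Y$, and Lemma \ref{lem:filt}(i), the cofibre of $A\to A\git f$ is $(j+1)$-connective. This gives (ii).
\end{proof}

\begin{Lem}\label{lem:finite}
Let $A$ be a filtered algebra with $\gr A=\PP(Z)$, where $Z$ is a graded module whose total sum is of finite type. Then $A$ is connective. If $\pi_0A$ is finitely generated over $\Z_p$, then $A$ is of finite type.
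\end{Lem}

\begin{proof}
Connectivity is clear. Write $H_*$ for $\pi_*(\Z_p\otimes_{\Sph_p}-)$ and put $S=H_0\PP(Z)=\mathrm{Sym}(\pi_0Z)$, a Noetherian ring.

By Cohen's computation \cite[Chapter III, \S 3]{CLM}, the graded commutative ring $H_*(\PP(Z);\F_p)$ is generated by iterated Dyer--Lashof operations on iterated Browder brackets of a basis of $H_*(Z;\F_p)$. The bracket has degree $k-1\geq1$, and the operations which are needed strictly raise degree. There are thus finitely many generators in each degree, and $H_j(\PP(Z);\F_p)$ is a finitely generated $S$-module. So is its submodule $H_j\PP(Z)/p$. Now $H_j\PP(Z)$ is graded by word length, with each piece finitely generated over $\Z_p$. Nakayama's lemma, applied to each piece, shows that $H_j\PP(Z)$ is finitely generated over $S$.

In the spectral sequence of the filtration, $S$ consists of permanent cycles, since all terms are connective. Hence $\gr H_jA$ is an $S$-module subquotient of $H_j\PP(Z)$, and $S$ acts on it through its quotient $\gr H_0A$. The latter is finitely generated over $\Z_p$ by hypothesis. It follows that $\gr H_jA$, and therefore $H_jA$, is finitely generated over $\Z_p$. The Hurewicz theorem modulo this Serre class completes the proof.
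\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p^r$}{a power of p}}\label{sec:moore}

Put $r=2k+4$. By Burklund \cite[Theorems 1.1 and 1.2]{Bu}, the Moore spectrum $M=\Sph/p^r$ admits an $\E_{k+1}$-algebra structure, which we fix. Left $M$-modules in $\CC$ then form an $\E_k$-monoidal $\infty$-category, and $M\otimes-$ is an $\E_k$-monoidal left adjoint \cite[\S\S 4.8.5, 5.1.4]{HA}. It therefore preserves free algebras and colimits of algebras.

\begin{Lem}\label{lem:moore}
Let $A$ be an algebra in $\CC$ and let $f,g:Y\to A$. Then $M\otimes(A\git(f+p^rg))\simeq M\otimes(A\git f)$ as algebras under $M\otimes A$.
\end{Lem}

\begin{proof}
The algebra $M\otimes(A\git f)$ is the cell attachment to $M\otimes A$ along the module map adjoint to $Y\xrightarrow{f}A\to M\otimes A$. The homotopy class of this composite depends only on $f$ modulo $p^r$, because $p^r$ kills the unit of $M$.
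\end{proof}

\section{The realization theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
Let $F$ be a functor from $\Out_\Qs^{\op}$ to finite dimensional commutative $\Q_p$-algebras, the zero algebra being allowed, and let $2\leq k<\infty$. There is an $\E_k$-algebra $R$ of finite type over $\Sph_p$, with $\Qs$-action, having the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each graded $p$-group $\G$, the $\Z_p$-module $R^j(B\G)$ is zero for $j>0$, finitely generated for $j=0$ and finite for $j<0$.
\item There is a natural isomorphism of $\Q_p$-algebras $\phi:\overline{R}\xrightarrow{\sim}F$.
\end{enumerate}
\end{Thm}

We first construct an algebra in $\CC$ with the required geometric fixed points, and then prove that it is complete. In this section all groups are graded $p$-groups.

\subsection{Generators and relations}

\begin{Def}
An approximation to $F$ is a pair $(R,\phi)$ of the following kind.
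\begin{enumerate}[label=(\roman*)]
\item $R$ is an algebra in $\CC$, obtained from the unit by finitely many cell attachments along maps out of objects $\Sigma^jT_{\Hs,m}$ with $j\geq-1$, such that each $\pi_0\Phi^\G R$ is finitely generated over $\Z_p$.
\item $\phi$ is a natural transformation of $\Z_p$-algebras $\phi_\G:\pi_0\Phi^\G R\to F(\G)$.
\end{enumerate}
\end{Def}

By Lemmas \ref{lem:thom}(i), \ref{lem:filt}(ii) and \ref{lem:finite}, the geometric fixed points of an approximation are of finite type. The unit of $\CC$ is an approximation, with $\phi_\G$ the structure map $\Z_p\to F(\G)$.

We now give two ways of modifying an approximation $(R,\phi)$. Fix $\Hs$ and $m\geq1$, and write $T=T_{\Hs,m}$ and $V=m\bar\rho_\Hs$.

\begin{Lem}\label{lem:kill}
Let $a\in\pi_j\Phi^\Hs R$ with $j\geq0$. If $j=0$, assume that $\phi_\Hs(a)=0$. There is a map $g:\Sigma^jT\to R$ such that $\phi$ extends to make
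\begin{equation}\label{eq:kill}
R'=R\git p^rg
\end{equation}
an approximation, and such that $\pi_j\Phi^\Hs R\to\pi_j\Phi^\Hs R'$ is surjective and sends $a$ to a torsion element.
\end{Lem}

\begin{proof}
Use Lemma \ref{lem:thom}(iii) to choose $g$ with $g_*\iota=p^Na$. The last assertion follows from Lemma \ref{lem:conn}(ii). If $j>0$, then no $\pi_0\Phi^\G$ changes. If $j=0$, then by Lemmas \ref{lem:thom}(ii) and \ref{lem:conn}(iii), the ring $\pi_0\Phi^\G R'$ is the quotient of $\pi_0\Phi^\G R$ by the elements $p^{r+N}\beta^*a$, $\beta\in\Out_\Qs(\G,\Hs)$. These are killed by $\phi_\G$, by naturality.
\end{proof}

For $s\geq1$, let $x^{[s]}:T\to\PP(T)$ be the map which corresponds under (G2) to
\[
S^V\xrightarrow{\ \Delta\ }(S^V)^{\wedge s}\longrightarrow T_\Hs^{\otimes s}\longrightarrow\PP(T)_\Hs,
\]
the second arrow being the tensor power of the universal class. The map $x^{[s]}$ lands in the summand of word length $s$. Since $V^\Hs=0$, it satisfies $x^{[s]}_*\iota=\iota^s$ in $\pi_0\Phi^\Hs\PP(T)$.

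\begin{Lem}\label{lem:adjoin}
Let $b\in F(\Hs)$. There are $d\geq1$ and $g:T\to\PP(T)$ such that $\phi$ extends to make
\begin{equation}\label{eq:adjoin}
R'=\big(R\amalg\PP(T)\big)\git\big(x^{[d]}+p^rg\big)
\end{equation}
an approximation, and such that the image of $\phi_\Hs$ contains $p^Nb$ for some $N$.
\end{Lem}

\begin{proof}
As $F(\Hs)$ is finite dimensional, $b$ is a root of a monic polynomial over $\Q_p$ without constant term. For large $N$, the element $p^Nb$ is therefore a root of a polynomial
\[
P(t)=t^d+p^r\sum_{s=1}^{d-1}c_st^s,\qquad c_s\in\Z_p.
\]
Take $g=\sum_sc_sx^{[s]}$. The attaching map sends $\iota$ to $P(\iota)$, and hence sends $\beta^*\iota$ to $P(\beta^*\iota)$. Write $x_\beta$ for the image of $\beta^*\iota$ in $\pi_0\Phi^\G R'$. Lemmas \ref{lem:thom}(ii) and \ref{lem:conn}(iii) give
\[
\pi_0\Phi^\G R'=(\pi_0\Phi^\G R)\big[x_\beta:\beta\in\Out_\Qs(\G,\Hs)\big]\big/\big(P(x_\beta)\big),
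\]
which is finitely generated over $\Z_p$ because $P$ is monic. Extend $\phi$ by $\phi_\G(x_\beta)=\beta^*(p^Nb)$. This is natural, since $\gamma^*x_\beta=x_{\beta\gamma}$.
\end{proof}

\subsection{The induction}

\begin{Prop}\label{prop:genuine}
There is a sequence of approximations $\mathbf{1}=R_0\to R_1\to\cdots$, each obtained from the previous one by \eqref{eq:kill} or \eqref{eq:adjoin}, whose colimit $R_\infty$ has the following properties for every $\G$. The module $\Phi^\G R_\infty$ is of finite type, its homotopy groups in positive degrees are finite, and $\phi_\G:\pi_0\Phi^\G R_\infty\otimes\Q\to F(\G)$ is an isomorphism.
\end{Prop}

\begin{proof}
List the pairs $(\Hs,j)$, where $\Hs$ runs over the isomorphism classes of groups and $j\geq0$, so that $|\Hs|+j$ is nondecreasing. We treat the pairs in this order. For the pair $(\Hs,j)$ we make finitely many modifications, all with $T=T_{\Hs,m}$ and $m=|\Hs|+j+1$.

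Suppose that $j>0$. Applying Lemma \ref{lem:kill} successively to a finite set of generators makes $\pi_j\Phi^\Hs$ finite. Suppose that $j=0$. Applying Lemma \ref{lem:adjoin} to a basis of $F(\Hs)$ makes $\phi_\Hs$ rationally surjective. Applying Lemma \ref{lem:kill} to a finite set of $\Z_p$-module generators of its kernel then makes it rationally bijective.

We claim that these modifications do not change $\pi_i\Phi^\G$ for any earlier pair $(\G,i)$. Note that $|\G|+i\leq|\Hs|+j$. If $\Out_\Qs(\G,\Hs)$ is empty, then $\Phi^\G T$ is $m$-connective and $i<m$, so the claim follows from Lemma \ref{lem:conn}. Otherwise $|\G|\geq|\Hs|$, whence $i\leq j$. Equality would force $\G\simeq\Hs$, so that the two pairs coincide. Thus $i<j$. In particular $j>0$, and we only attach cells along maps out of $\Sigma^jT$. The claim follows from Lemma \ref{lem:conn}(ii).

Each group $\pi_i\Phi^\G$ is therefore constant once the pair $(\G,i)$ has been treated, and $\Phi^\G$ commutes with the colimit.
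\end{proof}

\subsection{Completeness}

\begin{Prop}\label{prop:complete}
The algebra $R_\infty$ is complete.
\end{Prop}

\begin{proof}
We construct algebras $A_i$ in $\mathbb{N}$-graded objects of $\CC$, and call the grading weight. Write $Y\langle w\rangle$ for $Y$ placed in weight $w$. Let $A_0=\mathbf{1}$. If $R_i$ is obtained from $R_{i-1}$ by \eqref{eq:kill}, put
\[
A_i=A_{i-1}\amalg\PP(\Sigma^{j+1}T\langle i\rangle).
\]
If it is obtained by \eqref{eq:adjoin}, put
\[
A_i=\big(A_{i-1}\amalg\PP(T\langle i\rangle)\big)\git x^{[d]}.
\]
Here $x^{[d]}$ is regarded as a graded map $T\langle di\rangle\to\PP(T\langle i\rangle)$, which is possible because it lands in word length $d$.

We claim that, after forgetting the grading, there are equivalences of algebras $M\otimes R_i\simeq M\otimes A_i$ compatible with the maps from stage $i-1$ to stage $i$. By Lemma \ref{lem:moore}, the terms $p^rg$ in \eqref{eq:kill} and \eqref{eq:adjoin} can be omitted after tensoring with $M$. What remains is the coproduct of $R_{i-1}$ with $\PP(\Sigma^{j+1}T)$ or with $\PP(T)\git x^{[d]}$. The algebra $A_i$ is the coproduct of $A_{i-1}$ with the same algebra, so the claim follows by induction. Let $A(w)$ be the part of weight $w$ in the colimit of the $A_i$. We obtain an equivalence in $\CC$,
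\begin{equation}\label{eq:split}
R_\infty/p^r\simeq\bigoplus_{w\geq0}A(w)/p^r.
\end{equation}

Each $A(w)$ is complete. Indeed, cells of weight greater than $w$ do not affect weight $w$, so $A(w)$ is the weight $w$ part of $A_w$. By Lemma \ref{lem:filt}(ii), $A_w$ has a filtration whose associated graded is free on finitely many shifts of objects $T_{\Hs,m}$, all of positive weight. Only finitely many words in these generators have weight $w$. By \eqref{eq:free}, the object $A(w)$ lies in the thick subcategory generated by finite tensor products of objects $T_{\Hs,m}$, and Lemma \ref{lem:segal} applies.

By Proposition \ref{prop:genuine} and (E1), the module $R_\infty^\G$ is of finite type for every $\G$. Hence each homotopy group of $R_\infty^\G/p^r$ is finite, and only finitely many summands of \eqref{eq:split} contribute to it. On $\G$-fixed points, the sum in \eqref{eq:split} is therefore also a product. Taking $\G$ trivial, the same is true on underlying spectra. Since homotopy fixed points commute with products, the comparison map for $R_\infty/p^r$ is the product of the equivalences
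\[
A(w)^\G/p^r\longrightarrow(uA(w))^{h\G}/p^r.
\]
An equivalence modulo $p^r$ is an equivalence modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=uR_\infty$. The modules $R$ and $R_\infty^\G$ are of finite type, hence $p$-complete, and so $R^{h\G}$ is $p$-complete as well. By Proposition \ref{prop:complete}, the map $R_\infty^\G\to R^{h\G}$ is an equivalence. By (G1), the resulting isomorphisms $\pi_j^\G R_\infty\simeq R^{-j}(B\G)$ respect morphisms, transfers and products. Both assertions now follow from Proposition \ref{prop:genuine}, (E1) and (E2).
\end{proof}

\begin{Rem}
Some divisibility of the attaching maps is essential. By the Hopkins--Mahowald theorem, for $k=2$ the algebra $\mathbf{1}\git p$ has underlying spectrum $H\F_p$. It is not complete, since its fixed points are connective and $H\F_p^{hC_p}$ is not.
\end{Rem}

As a first consequence, we determine which groups a ring spectrum can see. Here $\Qs$ is trivial.

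\begin{Cor}
An isomorphism closed class $\mathcal{F}$ of finite $p$-groups is equal to $\{\G:\overline{R}(\G)\neq0\}$ for some $\E_k$-ring $R$ if and only if $\mathcal{F}$ is closed under quotients.
\end{Cor}

\begin{proof}
A surjection $\G\to\Hs$ gives a ring homomorphism $\overline{R}(\Hs)\to\overline{R}(\G)$, so the condition is necessary. Conversely, apply Theorem \ref{thm:main} with $F(\G)=\Q_p$ for $\G\in\mathcal{F}$ and $F(\G)=0$ otherwise.
\end{proof}

\section{Character theories}\label{sec:char}

\subsection{Class functions}

We treat the ungraded and Real cases together. A morphism of graded groups acts on $n$-tuples by
\[
(\alpha,\epsilon)\cdot(g_1,\dots,g_n)=(\alpha(g_1)^\epsilon,\alpha(g_2),\dots,\alpha(g_n)).
\]
For $\sigma\in\G$ and $t\in\G^n$, write $\sigma\cdot t$ for $\Ad_\sigma\cdot\,t$, and write $\langle t\rangle$ for the subgroup generated by the entries of $t$.

\begin{Def}
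A system of $n$-tuples assigns to each graded group $\G$ a subset $X(\G)\subset\G^n$, such that these subsets are preserved by morphisms, $X(\Hs)=X(\G)\cap\Hs^n$ for $\Hs\leq\G$, and $\langle t\rangle$ is a $p$-group for all $t\in X(\G)$.
\end{Def}

For a $\Q$-algebra $L$, let $\Cl_X(\G;L)$ be the ring of $\G$-invariant functions $X(\G)\to L$. Induction from a subgroup $\Hs\leq\G$ is defined by
\begin{equation}\label{eq:ind}
\mathrm{Ind}_\Hs^\G(f)(t)=\frac{1}{|\Hs|}\sum_{\substack{\sigma\in\G\\ \sigma\cdot t\in\Hs^n}}f(\sigma\cdot t).
\end{equation}

\begin{Thm}\label{thm:char}
Let $X$ be a system of tuples. There is an $\E_k$-algebra $R$ of finite type over $\Sph_p$, with $\Qs$-action, together with ring homomorphisms
\[
\chi:R^0(B\G)\to\Cl_X(\G;\Q_p),
\]
defined for all graded groups $\G$ and natural for all morphisms, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\chi\otimes\Q$ is an isomorphism, and $R^j(B\G)\otimes\Q=0$ for $j\neq0$.
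\item $\chi\circ\tr_\Hs^\G=\mathrm{Ind}_\Hs^\G\circ\chi$ for all $\Hs\leq\G$.
\item For a finite $\G$-CW complex $Z$, there is a natural isomorphism
\[
R^*(Z_{h\G})\otimes\Q\simeq\Big(\prod_{t\in X(\G)}H^*(Z^{\langle t\rangle};\Q_p)\Big)^\G.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
For a graded $p$-group $\K$, let $F(\K)$ be the algebra of $\K$-invariant $\Q_p$-valued functions on $\{t\in X(\K):\langle t\rangle=\K\}$. Surjective morphisms preserve generating tuples, so $F$ is a functor on $\Out_\Qs^{\op}$. Let $(R,\phi)$ be given by Theorem \ref{thm:main}, and define
\[
\chi(x)(t)=\phi_{\langle t\rangle}\big(\res^\G_{\langle t\rangle}x\big)(t).
\]
A morphism $\beta$ restricts to a surjection $\langle t\rangle\to\langle\beta\cdot t\rangle$. Naturality of $\phi$ therefore gives $\chi(\beta^*x)(t)=\chi(x)(\beta\cdot t)$. Taking $\beta$ inner shows that $\chi(x)$ is invariant.

Apply (E2) to the genuine $\G$-spectrum $F(E\G_+,R)$. If $\K$ is not a $p$-group, then the transfer from a Sylow $p$-subgroup is surjective, since $R$ is $p$-local, and the rational geometric $\K$-fixed points vanish. If $\K$ is a $p$-group, then their homotopy is $F(\K)$, concentrated in degree zero. Hence
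\[
R^*(Z_{h\G})\otimes\Q\simeq\Big(\prod_{\K}H^*(Z^\K;F(\K))\Big)^\G,
\]
the product being over the $p$-subgroups of $\G$. Partitioning $X(\G)$ according to $\K=\langle t\rangle$ gives (iii). When $Z$ is a point the isomorphism is $\chi\otimes\Q$, which gives (i).

For (ii), let $\K=\langle t\rangle$. By the double coset formula, modulo transfers from proper subgroups of $\K$, the class $\res^\G_\K\tr_\Hs^\G x$ is the sum of the pullbacks of $x$ along $\Ad_\sigma:\K\to\Hs$. The sum is over the cosets $\Hs\sigma$ with $\sigma\K\sigma^{-1}\leq\Hs$. Evaluating at $t$ gives \eqref{eq:ind}.
\end{proof}

\subsection{Finitely generated groups}

For the rest of this section $\Qs$ is trivial. Let $\Gamma$ be a finitely generated group with pro-$p$ completion $\Gamma_p$. After choosing generators, the sets $\Hom(\Gamma_p,\G)$ of continuous homomorphisms form a system of tuples. Write $\Cl_\Gamma(\G;L)$ for its class functions. The following definition abstracts \cite[Theorems C and D]{HKR}.

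\begin{Def}
A homotopy commutative ring spectrum $R$ has a $\Gamma$-character theory if there are a nonzero faithfully flat $\pi_0R\otimes\Q$-algebra $L$ and natural $L$-algebra isomorphisms
\[
L\otimes_{\pi_0R}R^0(B\G)\simeq\Cl_\Gamma(\G;L),
\]
for all finite groups $\G$, which take transfers to \eqref{eq:ind}.
\end{Def}

Thus $E_n$ has a $\Z^n$-character theory. Theorem \ref{thm:char} specializes as follows.

\begin{Cor}\label{cor:Gamma}
For every finitely generated group $\Gamma$ and every finite $k$, there is an $\E_k$-algebra $R_\Gamma$ of finite type over $\Sph_p$ which has a $\Gamma$-character theory with $L=\Q_p$.
\end{Cor}

\begin{Ex}
Let $\G$ be a $p$-group and $Z$ a finite $\G$-CW complex. By Theorem \ref{thm:char}(iii), the Euler characteristic of $R_\Gamma^*(Z_{h\G})\otimes\Q$ is the sum, over conjugacy classes of homomorphisms $t:\Gamma\to\G$, of the Euler characteristics of the spaces $Z^{t(\Gamma)}/Z_\G(t)$, where $Z_\G(t)$ is the centralizer. This is Tamanoi's orbifold Euler characteristic associated to $\Gamma$ \cite{Ta}.

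If $\Gamma$ is the fundamental group of a closed connected manifold $\Sigma$, then $R_\Gamma^0(B\G)\otimes\Q$ is the space of functions on isomorphism classes of principal $\G$-bundles over $\Sigma$. In other words, it is the state space of $\Sigma$ in untwisted Dijkgraaf--Witten theory.
\end{Ex}

\subsection{\texorpdfstring{$\E_\infty$}{E-infinity}-rings}

The next result is a converse to the theorem of Hopkins, Kuhn and Ravenel.

\begin{Thm}\label{thm:Einfty}
If an $\E_\infty$-ring $R$ has a $\Gamma$-character theory, then $\Gamma_p$ has a finite normal subgroup with quotient $\Z_p^n$, for some $n\geq0$.
\end{Thm}

\begin{proof}
Let $\G$ be a finite $p$-group. The functions induced from proper subgroups span those which vanish on all surjections $\Gamma_p\to\G$. By faithful flatness, $\overline{R}(\G)\neq0$ if and only if $\G$ is a quotient of $\Gamma_p$.

Since $R$ is an $\E_\infty$-ring, the $\G$-spectrum $B=F(E\G_+,R)$ admits multiplicative norms \cite[\S 2]{HM}. For $\Hs\leq\G$, the norm diagonal \cite[Appendix B]{HHR} gives a ring map $\Phi^\Hs B\to\Phi^\G N_\Hs^\G B\to\Phi^\G B$. By (E2), this induces a ring homomorphism $\overline{R}(\Hs)\to\overline{R}(\G)$. Hence every subgroup of a finite quotient of $\Gamma_p$ is again a quotient of $\Gamma_p$.

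Let $U\leq\Gamma_p$ be open. For each open normal subgroup $N$ of $\Gamma_p$ contained in $U$, the set of surjections $\Gamma_p\to U/N$ is nonempty, and it is finite because $\Gamma_p$ is finitely generated. The inverse limit of these sets is nonempty, so $U$ is a quotient of $\Gamma_p$. In particular, the number of generators of open subgroups is bounded, that is, $\Gamma_p$ has finite rank.

We now use the structure theory of pro-$p$ groups of finite rank \cite[Chapters 3 and 4]{DDMS}. The group $\Gamma_p$ has an open uniform subgroup $U$. The subgroups $U_m=U^{p^m}$, $m\geq0$, are open, uniform and torsion-free, and they satisfy $[U_m,U_m]\leq U_{2m}=U_m^{p^m}$. Choose surjections $\Gamma_p\to U_m$. Source and target have the same dimension, so the kernel is finite. As $U_m$ is torsion-free, the kernel is the set $K$ of all torsion elements of $\Gamma_p$, independently of $m$. Therefore $U\simeq\Gamma_p/K\simeq U_m$, and so $[U,U]\leq U^{p^m}$ for every $m$. It follows that $U$ is abelian, whence $\Gamma_p/K\simeq\Z_p^n$.
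\end{proof}

Morava $E$-theory is an $\E_\infty$-ring \cite{GH}. So if $\Gamma_p$ is torsion-free, then an $\E_\infty$-ring with a $\Gamma$-character theory exists if and only if $\Gamma_p$ is abelian. The fundamental group of a closed orientable surface of genus at least two surjects onto a free group of rank two. Its character theory is thus realized by an $\E_k$-ring for every finite $k$, and by no $\E_\infty$-ring.

\section{Real Hopkins--Kuhn--Ravenel characters}\label{sec:Real}

Let $p=2$ and $\Qs=C_2$. Following \cite{Y}, we now denote a graded group by $\Gh$ and put $\G=\ker\pi$. If $\pi$ is surjective, then $R^*(B\Gh)$ is the $C_2$-equivariant cohomology of the double cover $B\G\to B\Gh$, which is denoted by $R^*(\mathbf{B}\G)$ in \cite{Y}. If $\pi$ is trivial, then it is the cohomology of $B\G$ with coefficients in the underlying spectrum of $R$.

\subsection{Existence}

Let $X_n(\Gh)$ be the set of tuples $(g,\omega_2,\dots,\omega_n)\in\G\times\Gh^{n-1}$ of elements of $2$-power order which satisfy
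\[
\omega_ig=g^{\pi(\omega_i)}\omega_i,\qquad\omega_i\omega_j=\omega_j\omega_i.
\]
Such a tuple generates an extension of an abelian $2$-group by $\langle g\rangle$, so $X_n$ is a system of tuples. The action of $\sigma\in\Gh$ is
\[
\sigma\cdot(g,\omega_2,\dots,\omega_n)=(\sigma g^{\pi(\sigma)}\sigma^{-1},\sigma\omega_2\sigma^{-1},\dots,\sigma\omega_n\sigma^{-1}).
\]
When $\pi$ is surjective, $\Cl_{X_n}(\Gh;L)$ is therefore the ring $\Cl\mathbb{R}_{n,2}(\G,L)$ of Real $n$-class functions of \cite[\S 8]{Y}. When $\pi$ is trivial, it is the ring of Hopkins--Kuhn--Ravenel class functions of height $n$.

\begin{Thm}\label{thm:Real}
For every $n\geq1$ and every finite $k$, there is an $\E_k$-ring $R_n$ with $C_2$-action and there are natural ring isomorphisms
\[
\chi:R_n^0(B\Gh)\otimes\Q\xrightarrow{\ \sim\ }\Cl\mathbb{R}_{n,2}(\G,\Q_2)
\]
for all finite nontrivially graded groups $\Gh$, with the following properties.
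\begin{enumerate}[label=(\roman*)]
\item The underlying spectrum of $R_n$ has a $\Z^n$-character theory. On characters, the forgetful map $R_n^0(B\Gh)\to R_n^0(B\G)$ is restriction to commuting tuples in $\G$.
\item The transfer from a nontrivially graded subgroup $\Hh\leq\Gh$ is Real induction,
\[
\chi(\tr_{\Hh}^{\Gh}x)(t)=\frac{1}{2|\Hs|}\sum_{\sigma\in\Gh,\ \sigma\cdot t\in\Hh^n}\chi(x)(\sigma\cdot t).
\]
\item The transfer from a subgroup $\Hs\leq\G$ is hyperbolic induction,
\[
\chi(\tr_{\Hs}^{\Gh}x)(t)=\frac{1}{|\Hs|}\sum_{\sigma\in\Gh,\ \sigma\cdot t\in\Hs^n}\chi(x)(\sigma\cdot t).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Apply Theorem \ref{thm:char} to $X_n$, and note that $|\Hh|=2|\Hs|$.
\end{proof}

These are the character isomorphism and the transfer formulas requested in items (ii) and (iii) of \cite[\S 8]{Y}. They hold in degree zero and with no extension of scalars beyond $\Q_2$. The underlying spectrum of $R_n$ takes the place of $E_n$ in item (i) of that list.

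\begin{Ex}
Let $n=2$. For $\Gh=C_2\times C_2$, graded by the second projection, $R_2^0(B\Gh)$ has rank $8$. This is the example in which Young observed that the Hu--Kriz theory $E\mathbb{R}_2$ \cite{HK} has rank only $4$.

For any $\Gh$, a finite $\Gh$-set $S$ defines a class in $R_2^0(B\Gh)$, namely the transfer of $1$ along $S_{h\Gh}\to B\Gh$. By (ii) and (iii), its character is $(g,\omega)\mapsto\#S^{g,\omega}$. This is the Real $2$-character of the permutation $2$-representation on $S$ \cite[\S 4.3]{Y}.
\end{Ex}

\subsection{Obstructions}

Young conjectured that $R_n$ can be taken to be real oriented and can be compared with $E_n$ itself. We show that these requirements have to be dropped.

\begin{Thm}\label{thm:nogo}
Let $n\geq2$ and let $R$ be a $2$-local homotopy ring in spectra with $C_2$-action. Suppose that, for some nonzero $\Q$-algebra $L$, there are ring homomorphisms $\chi:R^0(B\Gh)\to\Cl_{X_n}(\Gh;L)$, for all graded $2$-groups $\Gh$, which take transfers to \eqref{eq:ind}. Then
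\begin{enumerate}[label=(\roman*)]
\item $R$ is not real oriented, and
\item the underlying spectrum of $R$ is not $E(m)$-local for any $m$.
\end{enumerate}
\end{Thm}

\begin{proof}
If $t\in X_n(\Gh)$ generates $\Gh$, then evaluation of $\chi$ at $t$ kills transfers from proper subgroups. It gives a ring homomorphism $\overline{R}(\Gh)\to L$, so $\overline{R}(\Gh)\neq0$. By (E2), the geometric fixed points $\Phi^{\Gh}F(E\Gh_+,R)$ are nonzero.

(i) Let $\Gh=C_4$, nontrivially graded, with generator $\omega$. It is generated by $(1,\omega,1,\dots,1)\in X_n(\Gh)$. Let $\omega$ act antilinearly on $\mathbb{C}^2$ by $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$. The induced action on the projective line $P$ has no fixed points. The tautological line bundle on $P$ is a Real equivariant bundle, so it is classified by an equivariant map $E\Gh\times P\to\mathbb{CP}^\infty$, where $\Gh$ acts on the target through $\pi$ by complex conjugation.

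Suppose that $R$ is real oriented, and let $\rho$ be the regular representation of $C_2$. The unit and the pullback of the orientation define a map of spectra with $\Gh$-action
\[
R\oplus\Sigma^{-\rho}R\longrightarrow F(P_+,R).
\]
It is an equivalence, since the orientation restricts to a generator on the underlying $\mathbb{CP}^1$. Hence $F(E\Gh_+,R)$ is a retract of $F(P_+,F(E\Gh_+,R))$. The geometric $\Gh$-fixed points of the latter vanish, because $P$ is a finite complex without fixed points. This is a contradiction.

(ii) Let $\Gh$ be dihedral of order $8$, with $\G=C_4$. It is generated by $(g,\omega,1,\dots,1)\in X_n(\Gh)$, where $g$ is a rotation of order four and $\omega$ is a reflection. If the underlying spectrum of $R$ is $E(m)$-local, then $R$ is a module over $L_m\Sph$, with trivial action on $L_m\Sph$. But $\Phi^{\Gh}F(E\Gh_+,L_m\Sph)=0$ for every nonabelian group $\Gh$ \cite[\S 5]{MNN}, so the same holds for $R$. This is again a contradiction.
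\end{proof}

Finally, item (i) of \cite[\S 8]{Y} asks for maps $E_n\to R_n\to E_n$ generalizing realification and complexification. Suppose that they were given on characters by hyperbolic induction and restriction. Take $\Gh=C_4\times C_2$, graded by the second projection. Identify tuples in $\G=C_4$ with homomorphisms $t:\Z_2^n\to C_4$, and put $s=\mathrm{diag}(-1,1,\dots,1)$. The composite would be a self-map $\Psi$ of $E_n^0(BC_4)$ whose effect on Hopkins--Kuhn--Ravenel characters is
\begin{equation}\label{eq:cr}
\chi(\Psi x)(t)=\chi(x)(t)+\chi(x)(ts).
\end{equation}

\begin{Prop}
For $n\geq2$, no self-map $\Psi$ of $E_n^0(BC_4)$ satisfies \eqref{eq:cr}.
\end{Prop}

\begin{proof}
The group $GL_n(\Z_2)$ acts on the coefficient ring $L$ of \cite{HKR}, and every character satisfies $\gamma(\chi(x)(t))=\chi(x)(t\gamma)$. Suppose that $\Psi$ exists and put $y=\Psi x-x$. Then
\[
\chi(x)(t\gamma s)=\chi(y)(t\gamma)=\gamma(\chi(y)(t))=\gamma(\chi(x)(ts))=\chi(x)(ts\gamma)
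\]
for all $x$, $t$ and $\gamma$. By \cite[Theorem C]{HKR}, characters separate the homomorphisms $\Z_2^n\to C_4$. Hence $s$ is central in $GL_n(\Z/4)$, which is false for $n\geq2$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BDL} W. Balderrama, J. M. Davies and S. Linskens. An algebraic model for rational ultracommutative rings. arXiv:2605.06515.

\bibitem{BBPSW} M. Barrero, T. Barthel, L. Pol, N. Strickland and J. Williamson. The spectrum of global representations for families of bounded rank and VI-modules. arXiv:2506.21525.

\bibitem{Bu} R. Burklund. Multiplicative structures on Moore spectra. arXiv:2203.14787.

\bibitem{BS} R. Burklund and V. Subramanian. A note on the Segal conjecture for large objects. arXiv:2403.06724.

\bibitem{Ca} G. Carlsson. Equivariant stable homotopy and Segal's Burnside ring conjecture. \emph{Ann. of Math.} 120 (1984), 189--224.

\bibitem{CLM} F. Cohen, T. Lada and J. P. May. \emph{The homology of iterated loop spaces}. Lecture Notes in Math. 533, Springer, 1976.

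\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal. \emph{Analytic pro-$p$ groups}. Second edition, Cambridge University Press, 1999.

\bibitem{GKRW} S. Galatius, A. Kupers and O. Randal-Williams. Cellular $E_k$-algebras. arXiv:1805.07184.

\bibitem{GK} N. Ganter and M. Kapranov. Representation and character theory in 2-categories. \emph{Adv. Math.} 217 (2008), 2268--2300.

\bibitem{GH} P. Goerss and M. Hopkins. Moduli spaces of commutative ring spectra. In \emph{Structured ring spectra}, Cambridge University Press, 2004.

\bibitem{GM} J. Greenlees and J. P. May. Generalized Tate cohomology. \emph{Mem. Amer. Math. Soc.} 113 (1995), no. 543.

\bibitem{HHR} M. Hill, M. Hopkins and D. Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.} 184 (2016), 1--262.

\bibitem{HM} M. Hill and L. Meier. The $C_2$-spectrum $\mathrm{Tmf}_1(3)$ and its Anderson dual. \emph{Algebr. Geom. Topol.} 17 (2017), 1953--2011.

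\bibitem{HKR} M. Hopkins, N. Kuhn and D. Ravenel. Generalized group characters and complex oriented cohomology theories. \emph{J. Amer. Math. Soc.} 13 (2000), 553--594.

\bibitem{HK} P. Hu and I. Kriz. Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence. \emph{Topology} 40 (2001), 317--399.

\bibitem{HY} Z. Huan and M. B. Young. Twisted Real quasi-elliptic cohomology. arXiv:2210.07511.

\bibitem{LMM} L. G. Lewis, J. P. May and J. McClure. Classifying $G$-spaces and the Segal conjecture. In \emph{Current trends in algebraic topology, Part 2}, CMS Conf. Proc. 2, 1982.

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger. \emph{Equivariant stable homotopy theory}. Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{LPS} W. L\"uck, I. Patchkoria and S. Schwede. Character theory and Euler characteristic for orbispaces and infinite groups. arXiv:2410.14510.

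\bibitem{HA} J. Lurie. \emph{Higher algebra}. 2017.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel. Derived induction and restriction theory. \emph{Geom. Topol.} 23 (2019), 541--636.

\bibitem{Ra} S. Ragimov. Higher semiadditive character theory. arXiv:2607.07431.

\bibitem{Sch18} S. Schwede. \emph{Global homotopy theory}. Cambridge University Press, 2018.

\bibitem{Sch22} S. Schwede. Global stable splittings of Stiefel manifolds. \emph{Doc. Math.} 27 (2022). arXiv:2106.02379.

\bibitem{Sch26} S. Schwede. Equivariant $K$-theory as a global localization. arXiv:2610.21675.

\bibitem{St} N. Stapleton. Transchromatic generalized character maps. \emph{Algebr. Geom. Topol.} 13 (2013), 171--203.

\bibitem{Su} V. Subramanian. The Segal conjecture for large objects and semiadditive lifts. arXiv:2610.40209.

\bibitem{Ta} H. Tamanoi. Generalized orbifold Euler characteristics of symmetric orbifolds and covering spaces. \emph{Algebr. Geom. Topol.} 3 (2003), 791--856.

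\bibitem{Y} M. B. Young. Real representation theory of finite categorical groups. arXiv preprint, 2018.

\end{thebibliography}

\end{document}
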